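\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{cclaim}[theorem]{Claim}
\newtheorem*{nproblem}{Problem}
\newtheorem*{nnotation}{Notation}
\newtheorem*{ndefinition}{Definition}
\newtheorem*{ntheorem1}{Theorem~1.1}
\newtheorem*{ntheorem2}{Theorem~1.2}
\newtheorem*{ntheorem3}{Theorem~1.3}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\AB}{\mathrm{AB}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\End}{\mathrm{End}}
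\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\non}{\mathrm{non}}
\newcommand{\step}[2]{\begin{itemize}\item[$(*_{#1})$] #2\end{itemize}}

\begin{document}

\title{On the Cardinalities of co-Hopfian Abelian Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine in ZFC the possible sizes of co-Hopfian abelian groups. An infinite reduced co-Hopfian $p$-group of size $\lambda$ exists iff $\ee(p)\leq\lambda\leq 2^{\aleph_0}$, where $\ee(p)$ is the linear evasion number of $\F_p$, and the same holds for Hopfian $p$-groups. A reduced co-Hopfian group of size $\lambda$ with infinite $p$-torsion exists iff $\lambda\geq\ee(p^\infty)$, a second evasion number which is consistently smaller than the first. These results replace the bound $\mathfrak p$ of Paolini and Shelah by the optimal bounds. Finally, every infinite cardinal is the size of an abelian group which is both Hopfian and co-Hopfian. This refutes the published assertion that no co-Hopfian abelian group has size $\lambda$ when $2^{\aleph_0}<\lambda<\lambda^{\aleph_0}$.
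\end{abstract}

\maketitle

\section{Introduction}

All groups in this paper are abelian. A group is \emph{co-Hopfian} if its injective endomorphisms are automorphisms, and \emph{Hopfian} if its surjective endomorphisms are automorphisms. The study of these conditions for abelian groups goes back to Baer \cite{baer}. Finite groups satisfy both, and our subject is the possible sizes of the infinite examples.

Beaumont and Pierce \cite{BP} showed that an infinite reduced co-Hopfian $p$-group is uncountable and of size at most $2^{\aleph_0}$, and Crawley \cite{crawley} found one of size $2^{\aleph_0}$. Braun and Str\"ungmann \cite{BS} proved that ZFC does not decide whether there are smaller ones, and likewise for Hopfian $p$-groups. Paolini and Shelah \cite[Theorem~1.1]{PS} then gave a ZFC bound which also covers mixed groups: a reduced co-Hopfian group with infinite $p$-torsion has size at least the pseudo-intersection number $\mathfrak p$. They asked whether $\mathfrak p$ is the right invariant \cite[Remark~3.4]{PS}. They also announced work of Shelah on $\mathfrak p$-like invariants designed for this question, which to our knowledge has not appeared.

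Above the continuum, \cite[Theorem~1.2]{PS} asserts that there is no co-Hopfian group of size $\lambda$ if $2^{\aleph_0}<\lambda<\lambda^{\aleph_0}$. Asgharzadeh, Golshani and Shelah \cite{AGS} used a black box to treat the existence problem for $\lambda=\lambda^{\aleph_0}>2^{\aleph_0}$, and combined the two statements into a characterization of the sizes above $2^{\aleph_0}$.

We address the following questions, which come from Problems (1) and (2) of \cite{PS}.

\begin{nproblem}
\begin{enumerate}[(1)]
\item What are the sizes of the reduced co-Hopfian groups with infinite $p$-torsion?
\item What are the sizes of the infinite reduced co-Hopfian (or Hopfian) $p$-groups?
\item Is every infinite cardinal the size of a co-Hopfian group?
\end{enumerate}
\end{nproblem}

We answer all three. The first two answers involve evasion numbers, a type of cardinal invariant introduced by Blass \cite{blass}.

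\begin{nnotation}
Throughout, $p$ is a prime and $\lambda$ is an infinite cardinal. We write $\AB_\lambda$ for the class of groups of size $\lambda$, $\Tor(G)$ and $\Tor_p(G)$ for the torsion and $p$-torsion subgroups of $G$, and $\Z(p^k)$ for the subgroup of order $p^k$ of $\Z(p^\infty)$. ``Almost all'' means ``all but finitely many''.
\end{nnotation}

\begin{ndefinition}
A \emph{$p$-test} is a sequence $(h_i:i<\omega)$ of finitely supported functions $h_i:\omega\to\Z$, each taking some value prime to $p$, with $\max\supp(h_i)<\min\supp(h_{i+1})$. It \emph{annihilates} $X\subseteq\Z(p^\infty)^\omega$ if for every $x\in X$:
$$h_i\cdot x:=\sum_n h_i(n)x(n)=0\quad\text{for almost all } i.$$
\begin{enumerate}[(1)]
\item $\ee(p)$ is the least size of a set $X\subseteq\Z(p)^\omega$ annihilated by no $p$-test.
\item $\ee(p^\infty)$ is the least size of a set $X$ annihilated by no $p$-test such that $X\subseteq\prod_n\Z(p^{k_n})$ for some sequence $(k_n:n<\omega)$ of positive integers.
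\end{enumerate}
\end{ndefinition}

Over $\F_p$ the equation $h_i\cdot x=0$ can be solved for its last variable. Thus $\ee(p)$ is the linear evasion number of the field $\F_p$, in the sense of Brendle \cite{brendle}.

\begin{theorem}\label{th1}
There is a reduced co-Hopfian $G\in\AB_\lambda$ with $\Tor_p(G)$ infinite if and only if $\lambda\geq\ee(p^\infty)$.
\end{theorem}

\begin{theorem}\label{th2}
The following are equivalent:
\begin{enumerate}[(a)]
\item there is a reduced co-Hopfian $p$-group of size $\lambda$;
\item there is a Hopfian $p$-group of size $\lambda$;
\item there is a separable $p$-group of size $\lambda$ which is Hopfian and co-Hopfian;
\item $\ee(p)\leq\lambda\leq2^{\aleph_0}$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th3}
For every infinite $\lambda$ there is a reduced $G\in\AB_\lambda$ which is Hopfian and co-Hopfian.
\end{theorem}

The last theorem compares the two thresholds with familiar invariants, which are recalled in Section~\ref{sec_inv}.

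\begin{theorem}\label{th4}
\begin{enumerate}[(1)]
\item $\max\{\mathfrak p,\mathrm{add}(\mathcal N)\}\leq\ee_{\mathrm{ubd}}\leq\ee(p^\infty)\leq\min\{\ee(p),\non(\mathcal{SN})\}$.
\item $\mathfrak s\leq\ee(p)\leq\min\{\non(\mathcal M),\non(\mathcal N)\}$.
\item Each of $\mathfrak p<\ee(p^\infty)$ and $\ee(p^\infty)<\ee(p)$ is consistent with ZFC.
\end{enumerate}
\end{theorem}

So $\mathfrak p$ is the optimal bound neither for mixed groups nor for $p$-groups, and the two optimal bounds can differ. In the Mathias model, for example, there is a reduced co-Hopfian group of size $\aleph_1$ with infinite $p$-torsion, but no reduced co-Hopfian $p$-group of that size.

Theorems~\ref{th1} and~\ref{th3} contradict \cite[Theorem~1.2]{PS}, and hence also the non-existence half of the characterization in \cite{AGS}. The counterexample is in Claims~\ref{rigid} and~\ref{large}. It can be read on its own, since it needs only Crawley's group and a theorem of G\"obel and May. Remark~\ref{error} locates the faulty step in \cite{PS}. No result of \cite{PS} or \cite{AGS} is used below.

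Most of the work goes into the implication (d)$\Rightarrow$(c) of Theorem~\ref{th2}. Like Crawley and Pierce \cite{crawley,pierce}, we look for a group with few endomorphisms inside a torsion-complete group. When $\lambda<2^{\aleph_0}$ there are too many unwanted endomorphisms to eliminate one at a time, so we arrange instead that each of them would yield a $p$-test annihilating a fixed set.

Section~\ref{sec_prel} contains preliminaries and Section~\ref{sec_low} the lower bounds. Theorem~\ref{th2} is proved in Section~\ref{sec_p}, Theorems~\ref{th1} and~\ref{th3} in Section~\ref{sec_mixed}, and Theorem~\ref{th4} in Section~\ref{sec_inv}.

\section{Notations and preliminaries}\label{sec_prel}

\begin{notation}
\begin{enumerate}[(1)]
\item $G[n]=\{x\in G:nx=0\}$. A $p$-group $G$ is \emph{separable} if $\bigcap_np^nG=0$.
\item $\Z_{(p)}$ is the localization of $\Z$ at $p$, $J_p$ is the ring of $p$-adic integers, and $\Q_p$ is its field of fractions.
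\item If $M=\prod_nM_n$, then $M_n$ and $M_{\leq n}=\bigoplus_{i\leq n}M_i$ are regarded as subgroups of $M$. The projections of $x\in M$ to them are $x(n)$ and $x_{\leq n}$. Similarly for $M_{<n}$ and $x_{<n}$.
\end{enumerate}
\end{notation}

\begin{fact}[{\cite[\S\S27, 32--34, 38, 54]{fuchs}}]\label{standard}
\begin{enumerate}[(1)]
\item Bounded pure subgroups are direct summands. A homomorphism from a pure subgroup of $G$ to a finite group extends to $G$.
\item If $T$ is an infinite reduced $p$-group with basic subgroup $B$, then $B$ is infinite and $|T|\leq|B|^{\aleph_0}$.
\item If $T$ is an unbounded reduced $p$-group, then $\Ext(\Q,T)\neq0$.
\end{enumerate}
\end{fact}

The next fact is the four submodule theorem of G\"obel and May, with both the ring and the algebra equal to $\Q$. It builds on work of Corner \cite{corner} and Shelah \cite{shelah}.

\begin{fact}[\cite{GM}]\label{four}
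For every infinite $\lambda$ there are a $\Q$-vector space $E$ of dimension $\lambda$ and subspaces $E_1,\dots,E_4$ such that every linear map $E\to E$ sending each $E_i$ into itself is a scalar.
\end{fact}

\begin{observation}\label{summand}
Direct summands of (co-)Hopfian groups are (co-)Hopfian. An infinite direct sum of non-zero cyclic $p$-groups is neither Hopfian nor co-Hopfian.
\end{observation}

\begin{proof}
The first statement is clear. For the second, pass to a summand $\bigoplus_{n<\omega}\Z(p^{k_n})$ with $k_n$ non-decreasing, and shift backwards or forwards.
\end{proof}

\begin{observation}\label{criterion}
Let $T$ be a $p$-group and let $\varphi\in\End(T)$ be injective. If $(\varphi-c)(T[p])$ is finite for some $c\in\Z$, then $\varphi$ is onto.
\end{observation}

\begin{proof}
Each $x\in T[p]$ lies in the finite $\varphi$-invariant group $\Z x+(\varphi-c)(T[p])$. Hence $\varphi$ is bijective on every $\varphi$-invariant subgroup of $T[p]$. In particular it is bijective on $(p^kT)[p]\cong T[p^{k+1}]/T[p^k]$ for all $k$, and so, by induction, on each $T[p^k]$.
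\end{proof}

\begin{definition}
Let $W=\prod_{n<\omega}W_n$ be a product of non-zero finite-dimensional $\F_p$-spaces, with the product topology. A \emph{functional} is a continuous linear map $W\to\F_p$. A sequence of maps is \emph{null on} a set $Z$ if each element of $Z$ is sent to $0$ by almost all of them. We call $Z\subseteq W$ \emph{evasive} if no infinite sequence of non-zero functionals is null on $Z$.
\end{definition}

\begin{observation}\label{evasive}
If $\ee(p)\leq\lambda\leq2^{\aleph_0}$, then $W$ has an evasive subset of size $\lambda$.
\end{observation}

\begin{proof}
Identify $W$ with $\Z(p)^\omega$. Let $Z$ have size $\lambda$, contain the unit vectors, and be annihilated by no $p$-test. If a sequence of non-zero functionals is null on $Z$, then the minima of their supports tend to infinity. So a subsequence lifts to a $p$-test annihilating $Z$, which is impossible.
\end{proof}

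\begin{cclaim}\label{multi}
If $Z\subseteq W$ is evasive and $r\geq1$, then no infinite sequence of non-zero continuous $r$-linear forms $W^r\to\F_p$ is null on $Z^r$.
\end{cclaim}

\begin{proof}
We use induction on $r$. Let $r>1$ and let $(\beta_i:i<\omega)$ be a counterexample. Choose $w_i\in W$ such that the $(r-1)$-linear form $\beta_i'=\beta_i(w_i,-,\dots,-)$ is non-zero. For fixed $z_2,\dots,z_r\in Z$, the functionals $\beta_i(-,z_2,\dots,z_r)$ are null on $Z$, so almost all of them vanish on the whole of $W$. Thus $(\beta'_i:i<\omega)$ is null on $Z^{r-1}$, against the inductive hypothesis.
\end{proof}

\section{Non-existence of small co-Hopfian groups}\label{sec_low}

This section gives the lower bounds in Theorems~\ref{th1} and~\ref{th2}. Throughout it, $G$ is reduced and $\Tor_p(G)$ is infinite.

By Fact~\ref{standard}(2), a basic subgroup of $\Tor_p(G)$ has a summand $\bigoplus_{n<\omega}\Z y_n$, where $y_n$ has order $p^{k_n}$ and $1\leq k_0\leq k_1\leq\cdots$. This summand is pure in $G$. By Fact~\ref{standard}(1) there are homomorphisms $\chi_n:G\to\Z(p^{k_n})$ such that $\chi_n$ is injective on $\Z y_n$ and $\chi_n(y_m)=0$ for $m\neq n$. Let $\chi(x)=(\chi_n(x):n<\omega)$.

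As in \cite{PS}, the witness in the next claim has the form $\mathrm{id}-f$, with $f$ a pointwise finite sum of maps of finite range.

\begin{cclaim}\label{low_mixed}
If $|G|<\ee(p^\infty)$, then $G$ is not co-Hopfian.
\end{cclaim}

\begin{proof}
Let $(h_i:i<\omega)$ be a $p$-test annihilating $\chi(G)$. Choose $n_i$ with $p\nmid h_i(n_i)$, and put $b_i=y_{n_i}$ and $K=\bigoplus_i\Z b_i$. The map $x\mapsto h_i\cdot\chi(x)$ takes values in $\Z(p^{k_{n_{i+1}}})\cong\Z b_{i+1}$. So it gives a homomorphism $f_i:G\to\Z b_{i+1}$, which is injective on $\Z b_i$ and kills $b_j$ for $j\neq i$. The $f_i$ are null on $G$, so $f=\sum_if_i:G\to K$ is well defined.

If $x-f(x)\in K$, then $x\in K$. If $0\neq x\in K$ has its first and last non-zero coordinates at $i$ and $j$, then $x-f(x)$ has non-zero coordinates at $i$ and $j+1$. Hence $\mathrm{id}-f$ is injective and its range omits $b_0$.
\end{proof}

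\begin{cclaim}\label{low_p}
If $G$ is a $p$-group and $|G|<\ee(p)$, then some direct summand of $G$ is an infinite direct sum of non-zero cyclic groups.
\end{cclaim}

\begin{proof}
Call a $p$-test \emph{monic} if the last non-zero value of each of its terms is $1$.
\step{1}{Every $X\subseteq\Z(p)^\omega$ of size $<\ee(p)$ is annihilated by a monic $p$-test.}
[Why? Take a test annihilating $X$ and reduce it modulo $p$. Rescale each term so that its last non-zero value is $1$, and lift the values to $\{0,\dots,p-1\}$.]

We define monic tests $(h^k_i:i<\omega)$ annihilating $\chi(G[p^k])$ by induction on $k$. For $k=0$ take the unit vectors. Given the $k$-th test and $x\in G[p^{k+1}]$, almost all entries of $(h^k_i\cdot\chi(x):i<\omega)$ lie in $\Z(p)$, because $px\in G[p^k]$. Finite changes do not affect annihilation, so by $(*_1)$ one monic test $(g_j:j<\omega)$ annihilates all these sequences. Put $h^{k+1}_j=\sum_ig_j(i)h^k_i$.

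Now let $h_k$ be a term of the $k$-th test whose support lies beyond the supports of $h_0,\dots,h_{k-1}$.
\step{2}{The monic test $(h_k:k<\omega)$ annihilates $\chi(G)$.}
[Why? Let $x\in G[p^j]$. For $k\geq j$, $h_k$ is an integer combination of those $h^j_i$ whose support is contained in $\supp(h_k)$. For large $k$ all of these kill $\chi(x)$.]

Let $n_i=\max\supp(h_i)$. By $(*_2)$, $x\mapsto(h_i\cdot\chi(x):i<\omega)$ maps $G$ into $\bigoplus_i\Z(p^{k_{n_i}})$. As $h_i(n_i)=1$, its restriction to $\bigoplus_i\Z y_{n_i}$ is an isomorphism onto that group. So $\bigoplus_i\Z y_{n_i}$ is a summand of $G$.
\end{proof}

\section{Hopfian and co-Hopfian $p$-groups}\label{sec_p}

Here we prove Theorem~\ref{th2}. The socle of our group has generators of two kinds. Tensor products of elements of an evasive set make the socle evasive, while using very few of the vectors available at each level. Random vectors force each endomorphism to be close to a scalar at infinitely many levels. We then use the remaining room to label the generators in the second layer $G[p^2]$. The labels turn ``close to a scalar at infinitely many levels'' into ``a scalar up to finite rank''.

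\begin{notation}
Fix integers $m_n\geq\max\{12n+14,\ 2^n,\ \sum_{i<n}m_i^5\}$, for $n<\omega$. Let
$$W_n=\F_p^{m_n},\qquad V_n=W_n^{\otimes5},\qquad W=\prod_nW_n,\qquad V=\prod_nV_n.$$
Tensor products of elements of $W$ are taken coordinatewise, so $w_1\otimes\dots\otimes w_5\in V$.
\end{notation}

\begin{cclaim}\label{random}
Let $n<\omega$ and $m=m_n$. There are vectors $v_t\in V_n$, for $t\in(W_n)^{11}$, with the following property. Let $P_n\subseteq V_n$ consist of the pure tensors and the $v_t$, and let $\Sigma_n(j)$ be the set of linear combinations of at most $j$ elements of $P_n$. If $A:V_n\to V_n$ is linear, $\rk(A-c)>m^2$ for all $c\in\F_p$, and $L\leq V_n$ has dimension $\leq m$, then
$$|\{t\in(W_n)^{11}:Av_t\in\Sigma_n(n)+L\}|<m^{11}.$$
\end{cclaim}

\begin{proof}
Choose the $v_t$ independently and uniformly at random. For $s\in(W_n)^5$ let $v_s$ be the corresponding pure tensor. Thus $P_n=\{v_s:s\in I\}$, where $I=(W_n)^5\sqcup(W_n)^{11}$ and $p|I|\leq p^{12m}$.

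Suppose that the conclusion fails for $(A,L)$. Then for each of $m^{11}$ indices $t$ we can fix a relation
\begin{equation}\tag{$\star_t$}
(A-c_t)v_t\in\sum_{i<n}a_{t,i}\,v_{s(t,i)}+L,\qquad c_t,a_{t,i}\in\F_p,\quad s(t,i)\in I\setminus\{t\}.
\end{equation}
Join two of these indices if one occurs on the right side of the other's relation. This graph has average degree at most $2n$, and $m\geq3(2n+1)$. By Tur\'an's theorem it has an independent set $J$ of size $j=3m^{10}$.

Now fix $A$, $L$, a set $J$ of size $j$, and the data $c_t,a_{t,i},s(t,i)$ for $t\in J$, with all $s(t,i)\notin J$. Conditionally on $(v_s:s\notin J)$, the events $(\star_t)$ for $t\in J$ are independent. Each has probability at most $p^{m-m^2}$, since $(A-c_t)v_t$ is uniform on a space of dimension $>m^2$. There are at most $p^{m^{10}+m^6}\leq p^{2m^{10}}$ pairs $(A,L)$, and at most $p^{12m(n+1)j}$ choices of $J$ and the data. As $m\geq12n+14$, the probability of failure is at most
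$$p^{2m^{10}}\cdot p^{(12m(n+1)+m-m^2)j}\leq p^{2m^{10}-j}<1.\qedhere$$
\end{proof}

\begin{construction}\label{constr}
Let $\ee(p)\leq\lambda\leq2^{\aleph_0}$. For each $n$ fix $v_t$, $P_n$ and $\Sigma_n(j)$ as in Claim~\ref{random}.

\smallskip\noindent(A) \emph{The ambient group.} Let $\ell_n=(n+2)^2$, let $B_n$ be the direct sum of $m_n^5$ copies of $\Z(p^{\ell_n})$, and identify $B_n[p]$ with $V_n$. Put $B=\bigoplus_nB_n$, $\bar B=\Tor(\prod_nB_n)$ and $U=\bar B[p^2]=\prod_nB_n[p^2]$. Then $\bar B$ is separable, $\bar B[p]=V$, $B$ is pure in $\bar B$, and $\bar B/B$ is divisible.

\smallskip\noindent(B) \emph{The labels.} For $v\in P_n$ choose $\tilde v\in B_n[p^2]$ with $p\tilde v=v$. Let $S_n(j)$ be the set of integer combinations of at most $j$ of the $\tilde v$. Note that $\Sigma_n(j)\subseteq S_n(j)$, and that $|S_n(j)|\leq(p^2|P_n|)^j\leq p^{12m_nj}$. Choose linearly independent $\tau_s\in V_n$, for $s\in\{0,1\}^n$, whose span $\Theta_n$ satisfies
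$$\Theta_n\cap S_n(m_n^3)=\{0\}.$$
To do so, pick each $\tau_s$ outside the sum of $S_n(m_n^3)$ and the span of the earlier ones. This is possible because $12m_n^4+2^n<m_n^5$.

\smallskip\noindent(C) \emph{The socle.} By Observation~\ref{evasive} there is an evasive $Z\subseteq W$ of size $\lambda$. We may assume that it contains an element $e$ with no zero coordinate. Let $Y_0\subseteq V$ consist of the elements
$$z_1\otimes\dots\otimes z_5\quad(z_1,\dots,z_5\in Z),\qquad v(\bar z)=(v_{\bar z(n)}:n<\omega)\quad(\bar z\in Z^{11}),$$
where $\bar z(n)=(z_1(n),\dots,z_{11}(n))$. Let $X$ be the span of $Y_0\cup B[p]$. Since $z\mapsto z\otimes e\otimes e\otimes e\otimes e$ is injective, $|X|=\lambda$. Choose $Y\subseteq Y_0$ which is a basis of $X$ modulo $B[p]$, and let $a_y(x)\in\F_p$ be the coefficient of $y\in Y$ in $x\in X$.

\smallskip\noindent(D) \emph{The group.} Choose distinct $\eta_y\in\{0,1\}^\omega$, for $y\in Y$. Define $y^*\in U$ and $\theta_n:X\to\Theta_n$ by
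$$y^*(n)=\widetilde{y(n)}+\tau_{\eta_y\restriction n},\qquad\theta_n(x)=\sum_{y\in Y}a_y(x)\,\tau_{\eta_y\restriction n}.$$
Then $py^*=y$. Choose $\Z(p^\infty)\cong D_y\leq\bar B/B$ containing $y^*+B$. The socles of the $D_y$ are independent, so their sum is direct. Define $B\leq G\leq\bar B$ by $G/B=\bigoplus_{y\in Y}D_y$.
\end{construction}

Claims~\ref{basic}--\ref{hopf} refer to this construction.

\begin{cclaim}\label{basic}
\begin{enumerate}[(1)]
\item $G$ is separable, $|G|=\lambda$, and $G[p]=X=p(G[p^2])$.
\item $X$ is evasive in $V$.
\item If $x\in X$, then $x(n)\in\Sigma_n(n)$ for almost all $n$.
\item If $u\in G[p^2]$, then $u(n)\in\theta_n(pu)+S_n(n)$ for almost all $n$.
\item If $x\in G[p^k]$ and $k\leq\ell_{n+1}$, then $x-x_{\leq n}\in p^{\ell_{n+1}-k}G$. Consequently, if $k\leq\ell_{n+1}-\ell_n$ and $\varphi\in\End(G)$, then $\varphi(x)_{\leq n}=\varphi(x_{\leq n})_{\leq n}$.
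\end{enumerate}
\end{cclaim}

\begin{proof}
The definition of $G/B$ gives $G[p]=B[p]+\sum_y\Z y$ and $G[p^2]=B[p^2]+\sum_y\Z y^*$. Clauses (1) and (3) follow. For (4), write $u=b+\sum_yc_yy^*$ with $b\in B[p^2]$ and $c_y\in\Z$. Then $c_y$ reduces to $a_y(pu)$ modulo $p$. So (4) holds as soon as $b(n)=0$ and $n$ exceeds the number of non-zero $c_y$.

For (2), a non-zero functional $h$ on $V$ gives a non-zero continuous $5$-linear form $h(w_1\otimes\dots\otimes w_5)$ on $W$, so Claim~\ref{multi} applies.

For (5), clearly $x-x_{\leq n}\in p^{\ell_{n+1}-k}\bar B$. Moreover $G$ is pure in $\bar B$, because $B$ is pure and $G/B$ is divisible. The last statement follows since $p^{\ell_n}B_{\leq n}=0$.
\end{proof}

\begin{cclaim}\label{crucial}
For every $\varphi\in\End(G)$ there is $c\in\Z$ such that $(\varphi-c)(G[p])$ is finite.
\end{cclaim}

\begin{proof}
By Claim~\ref{basic}(5), the formula $\varphi(u)(n)=\varphi(u_{\leq n})(n)$ extends $\varphi\restriction G[p^2]$ to a continuous endomorphism of $U$, which we also call $\varphi$. It maps $V$ into $V$. Define $A_n:V_n\to V_n$ by $A_nx=\varphi(x)(n)$, and let $L_n=\{\varphi(x)(n):x\in V_{<n}\}$. Then $\dim L_n\leq m_n$, and
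$$\varphi(x)(n)\in A_n(x(n))+L_n\quad\text{for all }x\in V.$$
\step{1}{For some $c\in\Z$ the set $D=\{n:\rk(A_n-c)\leq m_n^2\}$ is infinite.}
[Why? Otherwise Claim~\ref{random} applies to $(A_n,L_n)$ for almost all $n$. For such $n$ the set $I_n=\{t:A_nv_t\in\Sigma_n(n)+L_n\}$ has fewer than $m_n^{11}$ elements, so some non-zero $11$-linear form $\beta_n$ on $W_n$ vanishes on it. Let $\bar z\in Z^{11}$. As $\varphi(v(\bar z))\in X$, Claim~\ref{basic}(3) gives $\bar z(n)\in I_n$ for almost all $n$. So the forms $\bar w\mapsto\beta_n(\bar w(n))$ are null on $Z^{11}$, contradicting Claim~\ref{multi}.]

Replacing $\varphi$ by $\varphi-c$, we assume that $c=0$, and we show that $\varphi(V)$ is finite. Let $M_n=\{\varphi(x)(n):x\in V\}$. For $n\in D$ we have $\dim M_n\leq m_n^2+m_n\leq2m_n^2$.
\step{2}{For almost all $n\in D$, $M_n\subseteq\Sigma_n(2nm_n^2)$.}
[Why? It suffices that $M_n$ be spanned by $M_n\cap\Sigma_n(n)$. Whenever it is not, choose a non-zero linear $h_n:M_n\to\F_p$ vanishing on $M_n\cap\Sigma_n(n)$. The functionals $x\mapsto h_n(\varphi(x)(n))$ on $V$ are non-zero, and they are null on $X$ by Claim~\ref{basic}(3). Since $X$ is evasive, there are only finitely many of them.]

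We discard the exceptional $n$ from $D$. In $(*_3)$--$(*_5)$ we fix $z_2,\dots,z_5\in Z$, and we let $\iota:W\to V$ be the continuous linear map $w\mapsto w\otimes z_2\otimes\dots\otimes z_5$. Note that $\iota(Z)\subseteq X$.
\step{3}{There are linear maps $H_n:W_{\leq n}\to\Theta_n$, for $n\in D$, such that for every $z\in Z$ we have $H_n(z_{\leq n})=\theta_n(\varphi\iota(z))$ for almost all $n\in D$.}
We prove $(*_3)$. Let $n\in D$ and $m=m_n$. Call $(w,\tau)\in W_{\leq n}\times\Theta_n$ \emph{$j$-good} if there is $u\in U$ with
$$(pu)_{\leq n}=\iota(w)\qquad\text{and}\qquad\varphi(u)(n)\in\tau+S_n(j).$$
A multiple of a $j$-good pair is $j$-good, and the sum of a $j$-good and a $j'$-good pair is $(j+j')$-good. Let $R_n$ be the span of the $n$-good pairs. Since $\dim(W_{\leq n}\times\Theta_n)\leq3m$, every element of $R_n$ is $3nm$-good.

Suppose that $(0,\tau)\in R_n$, and let $u$ witness that it is $3nm$-good. Then $u_{\leq n}\in V$, so $\varphi(u)(n)\in M_n\subseteq S_n(2nm^2)$ by $(*_2)$. Hence $\tau\in S_n(2nm^2+3nm)\subseteq S_n(m^3)$, and $\tau=0$ by the choice of $\Theta_n$. Thus $R_n$ is the graph of a linear map on a subspace of $W_{\leq n}$. Let $H_n$ be a linear extension of this map to $W_{\leq n}$.

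Given $z\in Z$, choose $u\in G[p^2]$ with $pu=\iota(z)$. Claim~\ref{basic}(4), applied to $\varphi(u)$, shows that $u$ witnesses that $(z_{\leq n},\theta_n(\varphi\iota(z)))$ is $n$-good for almost all $n\in D$. This proves $(*_3)$.
\step{4}{The set $Y'=\{y\in Y:a_y(\varphi\iota(z))\neq0\text{ for some }z\in Z\}$ is finite.}
Suppose not. Every infinite subset of $\{0,1\}^\omega$ has an infinite discrete subset, so there are distinct $y_i\in Y'$, for $i<\omega$, with $\{\eta_{y_i}:i<\omega\}$ discrete. Choose $z^i\in Z$ such that $x_i=\varphi\iota(z^i)$ has $a_{y_i}(x_i)\neq0$. Then choose $n_0<n_1<\cdots$ in $D$ so large that, with $s_i=\eta_{y_i}\restriction n_i$:
\begin{enumerate}[(i)]
\item no $\eta_{y_j}$ with $j\neq i$ extends $s_i$;
\item no $\eta_y$ with $y\neq y_i$ and $a_y(x_i)\neq0$ extends $s_i$;
\item $H_{n_i}(z^i_{\leq n_i})=\theta_{n_i}(x_i)$.
\end{enumerate}
For $w\in W$ let $h_i(w)$ be the coefficient of $\tau_{s_i}$ in $H_{n_i}(w_{\leq n_i})$. This is a functional on $W$. By (ii) and (iii), $h_i(z^i)=a_{y_i}(x_i)\neq0$. On the other hand, for $z\in Z$ and almost all $i$, $(*_3)$ gives
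$$h_i(z)=\sum\{a_y(\varphi\iota(z)):y\in Y,\ \eta_y\text{ extends }s_i\}.$$
By (i) the $s_i$ are pairwise incomparable, so each $\eta_y$ extends at most one of them. Only finitely many $a_y(\varphi\iota(z))$ are non-zero, so $h_i(z)=0$ for almost all $i$. This contradicts the evasiveness of $Z$ and proves $(*_4)$.
\step{5}{$\varphi\iota(W_n)=0$ for almost all $n$.}
[Why? By $(*_4)$, $\varphi\iota(Z)$ is countable, so it is covered by a chain $F_0\leq F_1\leq\cdots$ of finite subspaces of $V$. If $\varphi\iota(W)$ were infinite, there would be functionals $h_i$ on $V$ vanishing on $F_i$ but not on $\varphi\iota(W)$. Then the $h_i\varphi\iota$ would be non-zero and null on $Z$. So $\varphi\iota$ is continuous with finite range, and its kernel is open.]
\step{6}{$\varphi(V_n)=0$ for almost all $n$.}
[Why? The space $V_n$ is spanned by pure tensors. So whenever $\varphi(V_n)\neq0$, there are $w^n\in W_n$ and a functional $h_n$ on $V$ such that the form
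$$(w_2,\dots,w_5)\mapsto h_n\varphi(w^n\otimes w_2\otimes\dots\otimes w_5)$$
is non-zero. As $(*_5)$ holds for all $z_2,\dots,z_5\in Z$, these forms are null on $Z^4$. By Claim~\ref{multi} there are only finitely many of them.]

By $(*_6)$ and continuity, $\varphi$ vanishes on $\prod_{n\geq N}V_n$ for some $N$. So $\varphi(V)$ is finite.
\end{proof}

\begin{cclaim}\label{hopf}
$G$ is Hopfian.
\end{cclaim}

\begin{proof}
Let $\varphi\in\End(G)$ be onto.
\step{1}{For some $k\geq1$, $X\cap\varphi(G[p^k])$ is dense in $V$.}
[Why? These subspaces increase with $k$ and cover $X$. If none were dense, we could choose for each $k$ a non-zero functional vanishing on the $k$-th one. These functionals would be null on $X$.]

Fix such a $k$, and consider only those $n$ with $\ell_{n+1}-\ell_n\geq k$; this holds for almost all $n$. Define $\psi_n\in\End(B_{\leq n})$ by $\psi_n(x)=\varphi(x)_{\leq n}$. By Claim~\ref{basic}(5):
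\step{2}{$\varphi(x)_{\leq n}=\psi_n(x_{\leq n})$ for $x\in G[p^k]$.}
\step{3}{$\ker\varphi\subseteq G[p^{k-1}]$.}
[Why? Let $M=B_{\leq n}[p^k]$. By $(*_1)$ and $(*_2)$ we have $M[p]\subseteq\psi_n(M)\subseteq M$, so the finite groups $M$ and $\psi_n(M)$ have the same rank. Hence $M/pM\to\psi_n(M)/p\psi_n(M)$ is bijective, and $M\cap\ker\psi_n\subseteq pM$. By $(*_2)$, each $x\in G[p^k]\cap\ker\varphi$ therefore satisfies $p^{k-1}x_{\leq n}=0$ for almost all $n$. So $\ker\varphi$ has no element of order $p^k$.]
\step{4}{$\psi_n$ is bijective.}
[Why? Let $b\in B_{\leq n}$ and write $b=\varphi(x)$. By $(*_3)$, $x\in G[p^{\ell_n+k-1}]$, so $x-x_{\leq n}\in pG$ by Claim~\ref{basic}(5). Thus $b\in\psi_n(x_{\leq n})+pB_{\leq n}$. An endomorphism of a finite $p$-group which is onto modulo $p$ is bijective.]

By $(*_2)$ and $(*_4)$, $\varphi$ is injective on $G[p]$, hence on $G$.
\end{proof}

\begin{ntheorem2}
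The following are equivalent:
\begin{enumerate}[(a)]
\item there is a reduced co-Hopfian $p$-group of size $\lambda$;
\item there is a Hopfian $p$-group of size $\lambda$;
\item there is a separable $p$-group of size $\lambda$ which is Hopfian and co-Hopfian;
\item $\ee(p)\leq\lambda\leq2^{\aleph_0}$.
\end{enumerate}
\end{ntheorem2}

\begin{proof}
Assume (d). The group of Construction~\ref{constr} is co-Hopfian by Claim~\ref{crucial} and Observation~\ref{criterion}, and Hopfian by Claim~\ref{hopf}. This gives (c), which implies (a) and (b).

Now let $T$ witness (a) or (b). In either case $T$ is reduced, since $\Z(p^\infty)$ is not Hopfian. By Claim~\ref{low_p} and Observation~\ref{summand}, $\lambda\geq\ee(p)$. Each homogeneous component of a basic subgroup of $T$ is a summand of $T$, and so it is finite by Observation~\ref{summand}. Hence $\lambda\leq2^{\aleph_0}$ by Fact~\ref{standard}(2).
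\end{proof}

\section{Co-Hopfian mixed groups}\label{sec_mixed}

We turn to Theorems~\ref{th1} and~\ref{th3}. Claims~\ref{sp} and~\ref{small} handle $\lambda\leq2^{\aleph_0}$, and Claims~\ref{rigid} and~\ref{large} handle $\lambda\geq2^{\aleph_0}$.

The first group is of a familiar type, lying between a direct sum and a direct product of prime fields. Let $R=\prod_{q\neq p}\F_q$ and $R_0=\bigoplus_{q\neq p}\F_q$, where $q$ ranges over primes. Note that $R/R_0$ is a $\Q$-algebra.

\begin{cclaim}\label{sp}
If $\lambda\leq2^{\aleph_0}$, then there is a group $R_0\leq H\leq R$ such that:
\begin{enumerate}[(1)]
\item $H/R_0$ is a $\Q$-vector space of dimension $\lambda$;
\item every $\varphi\in\End(H)$ acts on $H/R_0$ as a rational scalar, and $\varphi$ is an automorphism if it is injective on $R_0$;
\item $H$ is reduced, Hopfian and co-Hopfian.
\end{enumerate}
\end{cclaim}

\begin{proof}
The algebra $R/R_0$ maps onto a non-principal ultraproduct of the $\F_q$, which is a field of characteristic $0$ and size $2^{\aleph_0}$. So it contains algebraically independent elements $u_\xi$, for $\xi<\lambda$. Let $H/R_0$ be the $\Q$-span of $1$ and the $u_\xi$.

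The kernel of the projection $H\to\F_q$ is $q$-divisible, so it equals $qH$. Hence every $\varphi\in\End(H)$ is multiplication by some $r\in R$. Let $\bar r=r+R_0$. Both $\bar r$ and $\bar ru_0$ lie in $H/R_0$, so $\bar r\in\Q$ by algebraic independence. If $\varphi$ is injective on $R_0$, or if $\varphi$ is onto, then no coordinate of $r$ is zero. In that case $\varphi$ is bijective on $R_0$ and on $H/R_0$, hence on $H$. Finally, $H$ is reduced because $R$ is.
\end{proof}

\begin{cclaim}\label{small}
If $\ee(p^\infty)\leq\lambda\leq2^{\aleph_0}$, then there is a reduced co-Hopfian $G\in\AB_\lambda$ with $\Tor_p(G)$ countably infinite.
\end{cclaim}

\begin{proof}
Take $X\subseteq C=\prod_n\Z(p^{k_n})$ of size $\leq\lambda$ which is annihilated by no $p$-test. Choose strictly increasing $\ell_n\geq k_n+n$, and let $B_n=\Z(p^{\ell_n})$ and $B=\bigoplus_nB_n$. Let
$$\hat B=\Big\{x\in\prod_nB_n:\text{for every }k,\ x(n)\in p^kB_n\text{ for almost all }n\Big\}.$$
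Then $\hat B/B$ is divisible. Also $C\leq\hat B$, since $C_n:=\Z(p^{k_n})\leq p^nB_n$. Let $H$ be as in Claim~\ref{sp}. By divisibility there is a homomorphism $\alpha:H/R_0\to\hat B/B$ whose range contains $x+B$ for all $x\in X$. Put
$$G=\{(x,r)\in\hat B\oplus H:x+B=\alpha(r+R_0)\}.$$
This group has size $\lambda$, and it is reduced since it embeds in a product of finite groups. Moreover $\Tor(G)=B\oplus R_0$, $\Tor_p(G)=B$, and $G/B\cong H$ is $p$-divisible.

Let $\varphi\in\End(G)$ be injective. The induced endomorphism of $G/B\cong H$ is injective on $R_0$, so it is an automorphism. It remains to show that $\varphi(B)=B$.

On $G/\Tor(G)$ the map $\varphi$ is a rational number $a/b$, written in lowest terms. So $b\varphi-a$ maps $G$ into $B\oplus R_0$. Let $f:G\to B$ be its first component, and let $f_j:G\to B_j$ be the coordinates of $f$. They are null on $G$.

On the subgroup $C_n$ of the $n$-th summand of $B$, the map $f_j$, viewed as a map into $\Z(p^\infty)$, is multiplication by an integer $h_j(n)$. We take $h_j(n)=0$ whenever $f_j(C_n)=0$. Thus $h_j(n)=0$ for $n\geq\ell_j$, and for fixed $n$ we have $h_j(n)=0$ for almost all $j$.
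\step{1}{If $g=(x,r)\in G$ and $x\in C$, then $f_j(g)=h_j\cdot x$.}
[Why? Let $\ell=\ell_j$. As $G/B$ is $p$-divisible, $g-x_{<\ell}=d+p^\ell g'$ for some $d\in B$ and $g'\in G$. All coordinates of $x-x_{<\ell}$ are divisible by $p^\ell$, so $d\in p^\ell B$. Hence $f_j(g)=f_j(x_{<\ell})=h_j\cdot x$.]
\step{2}{$f(B_n[p])=0$ for almost all $n$.}
[Why? If $f_j(B_n[p])\neq0$, then $p\nmid h_j(n)$, and also $j\geq n$ because $B_n[p]=p^{\ell_n-1}B_n$. So if $(*_2)$ fails, infinitely many $h_j$ take a value prime to $p$. Their supports are finite and the minima tend to infinity, so some subsequence is a $p$-test. By $(*_1)$ and the choice of $\alpha$ this test annihilates $X$, a contradiction.]

On $B$ we have $f=b\varphi-a$. Since $a$ and $b$ are coprime, $(*_2)$ implies that $p\nmid b$. It also implies that $(\varphi-c)(B[p])$ is finite, where $bc\equiv a\pmod p$. By Observation~\ref{criterion}, $\varphi(B)=B$.
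\end{proof}

The existence of groups with endomorphism ring $\Z_{(p)}$ is known, as is the method of coding subspaces by independent $p$-adic integers; see \cite{GM89}. We include the argument because we also need clause (2) below.

\begin{cclaim}\label{rigid}
For every infinite $\lambda$ there is a reduced torsion-free $A\in\AB_\lambda$ such that:
\begin{enumerate}[(1)]
\item $\End(A)=\Z_{(p)}$;
\item $\Ext(A,T)\neq0$ for every unbounded reduced $p$-group $T$.
\end{enumerate}
\end{cclaim}

\begin{proof}
Let $E,E_1,\dots,E_4$ be as in Fact~\ref{four}. Then $E=\sum_iE_i$, since otherwise some linear map of rank one would kill every $E_i$. Choose $\pi_1,\dots,\pi_4\in J_p$ algebraically independent over $\Q$. Inside $\Q_p\otimes_\Q E$, let $M$ be the $J_p$-span of a basis of $E$, and put
$$E'=E\oplus\pi_1E_1\oplus\dots\oplus\pi_4E_4,\qquad A=E'\cap M.$$
Then $A$ is a $\Z_{(p)}$-module of size $\lambda$, it is pure in $M$, and it spans $E'$ over $\Q$. It is reduced because $\bigcap_kp^kM=0$.

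For (1), let $\alpha\in\End(A)$, extend it $\Q$-linearly to $E'$, and let $x\in E_i\cap M$. If $r\in\Z$ and $r\equiv\pi_i\pmod{p^k}$, then $\pi_ix-rx\in p^kA$, and so $\alpha(\pi_ix)-\pi_i\alpha(x)\in p^kM$. As $k$ is arbitrary, $\alpha(\pi_ix)=\pi_i\alpha(x)$. Write $\alpha(x)=u_0+\sum_j\pi_ju_j$ with $u_0\in E$ and $u_j\in E_j$. Then
$$\pi_iu_0+\sum_j\pi_i\pi_ju_j\in E'.$$
By algebraic independence, $u_1=\dots=u_4=0$ and $u_0\in E_i$. Thus $\alpha$ maps each $E_i$ into itself, so it acts on $E$ as some $a\in\Q$. Since $\alpha(\pi_ix)=\pi_i\alpha(x)$, it acts as $a$ on all of $E'$. As $pA\neq A$, we have $a\in\Z_{(p)}$.

For (2), choose $i$ and $x\in E_i\cap M$ with $x\notin pM$. Let $A_0=(J_p\cap(\Q+\Q\pi_i))x\leq A$. Then $A_0/\Z_{(p)}x\cong\Q$, since this quotient is a pure subgroup of rank one of the $\Q$-vector space $J_p/\Z_{(p)}$. Consider the exact sequence
$$\Hom(\Z_{(p)},T)\longrightarrow\Ext(\Q,T)\longrightarrow\Ext(A_0,T).$$
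The first group is isomorphic to $T$, so it is torsion. The second is a $\Q$-vector space, and it is non-zero by Fact~\ref{standard}(3). Hence $\Ext(A_0,T)\neq0$. Finally, $\Ext(A,T)$ maps onto $\Ext(A_0,T)$.
\end{proof}

\begin{cclaim}\label{large}
Let $T$ be an infinite reduced co-Hopfian $p$-group and let $\lambda\geq|T|$. Then there is a reduced co-Hopfian $G\in\AB_\lambda$ with $\Tor(G)=T$. If $T$ is Hopfian, then so is $G$.
\end{cclaim}

\begin{proof}
Bounded groups are direct sums of cyclic groups, so $T$ is unbounded by Observation~\ref{summand}. With $A$ as in Claim~\ref{rigid}, take a non-split extension
$$0\longrightarrow T\longrightarrow G\longrightarrow A\longrightarrow0.$$
Then $G$ is a reduced $\Z_{(p)}$-module of size $\lambda$ with $\Tor(G)=T$. Let $\varphi\in\End(G)$, and let $a\in\Z_{(p)}$ be the map which it induces on $A$.

Suppose that $\varphi$ is injective. Then $\varphi(T)=T$. Assume that $a\in p\Z_{(p)}$, and let $\psi=\varphi-a$, so that $\psi(G)\subseteq T$. On $T[p]$ the maps $\psi$ and $\varphi$ agree. Hence $\psi\restriction T$ is injective, and so it is an automorphism of $T$. But then $(\psi\restriction T)^{-1}\psi$ splits the extension, a contradiction. Therefore $a$ is a unit, and $\varphi$ is onto.

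Suppose that $\varphi$ is onto and $T$ is Hopfian. Then $aA=A$, so $a\neq0$ and $\varphi^{-1}(T)=T$. It follows that $\varphi(T)=T$ and $\ker\varphi\subseteq T$. Hence $\varphi$ is injective.
\end{proof}

\begin{ntheorem1}
There is a reduced co-Hopfian $G\in\AB_\lambda$ with $\Tor_p(G)$ infinite if and only if $\lambda\geq\ee(p^\infty)$.
\end{ntheorem1}

\begin{proof}
Necessity is Claim~\ref{low_mixed}. For sufficiency use Claim~\ref{small} if $\lambda\leq2^{\aleph_0}$. Otherwise use Claim~\ref{large}, with $T$ from Theorem~\ref{th2} or from \cite{crawley}.
\end{proof}

\begin{ntheorem3}
For every infinite $\lambda$ there is a reduced $G\in\AB_\lambda$ which is Hopfian and co-Hopfian.
\end{ntheorem3}

\begin{proof}
Use Claim~\ref{sp} if $\lambda\leq2^{\aleph_0}$. Otherwise use Claim~\ref{large}, with $T$ as in Theorem~\ref{th2}(c).
\end{proof}

\begin{remark}\label{error}
Taking $\lambda=\beth_\omega$, for instance, we get a counterexample to \cite[Theorem~1.2]{PS}. We describe the gap using the numbering of the arXiv version. Step $(*_9)$(a) and the final verification in the proof of Theorem~4.1 there require $\mathrm{id}-h^0_0$ to be injective and not surjective on the \emph{finite} group $K_0$. The proof of Theorem~4.2(1) relies on the same step. More generally, that proof looks for a witness $\mathrm{id}-f$ with $f(G)\subseteq\Tor(G)$, and no such witness exists when $\Tor(G)$ is co-Hopfian.

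The same difficulty occurs in step $(*_2)$ of \cite[Claim~3.2]{PS}. However, the statement of \cite[Theorem~1.1]{PS} is correct, by Claim~\ref{low_mixed} and Theorem~\ref{th4}(1).
\end{remark}

\section{The invariants $\ee(p)$ and $\ee(p^\infty)$}\label{sec_inv}

It remains to prove Theorem~\ref{th4}. As usual (see \cite{BJ,handbook}), $\mathfrak s$ is the splitting number, and $\mathcal M$, $\mathcal N$, $\mathcal{SN}$ are the ideals of meager, null and strong measure zero sets. For an ideal $\mathcal I$, $\non(\mathcal I)$ is the least size of a set outside $\mathcal I$, and $\mathrm{add}(\mathcal I)$ is the least size of a subfamily of $\mathcal I$ whose union is outside $\mathcal I$.

A \emph{predictor} on $\prod_jC_j$ consists of an infinite $D\subseteq\omega$ and maps $\pi_j:\prod_{i<j}C_i\to C_j$, for $j\in D$. It \emph{predicts} $x$ if $x(j)=\pi_j(x\restriction j)$ for almost all $j\in D$. Brendle's $\ee_{\mathrm{ubd}}$ \cite{brendle} is the least size of a subset of a product of finite sets whose elements are not all predicted by a single predictor.

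\begin{fact}\label{setfacts}
\begin{enumerate}[(1)]
\item Both $\mathfrak p$ and $\mathrm{add}(\mathcal N)$ are at most Blass's evasion number $\ee$, and $\ee\leq\ee_{\mathrm{ubd}}$. It is consistent that $\mathfrak p<\mathrm{add}(\mathcal N)$. (See \cite{blass,handbook,brendle}.)
\item In the Mathias model $\mathfrak s=2^{\aleph_0}=\aleph_2$, and every strong measure zero set is countable. (See \cite{BJ,handbook}.)
\end{enumerate}
\end{fact}

\begin{cclaim}\label{ubd}
$\ee_{\mathrm{ubd}}\leq\ee(p^\infty)$.
\end{cclaim}

\begin{proof}
Let $X\subseteq\prod_n\Z(p^{k_n})$ have size $<\ee_{\mathrm{ubd}}$. Divide $\omega$ into consecutive finite intervals $I_j$ such that $|I_j|>|\prod_{i<j}C_i|$, where $C_i=\prod_{n\in I_i}\Z(p^{k_n})$. Regard $X$ as a subset of $\prod_jC_j$, and let $(\pi_j:j\in D)$ predict all its elements.

For $j\in D$, the range of $\pi_j$ generates a subgroup of rank $<|I_j|$, which therefore omits some $s\in C_j[p]$. Some homomorphism $C_j\to\Z(p^\infty)$ kills this subgroup and not $s$. It has the form $x\mapsto h_j\cdot x$ with $\supp(h_j)\subseteq I_j$. Since $h_j\cdot s\neq0$, some value of $h_j$ is prime to $p$. So $(h_j:j\in D)$ is a $p$-test annihilating $X$.
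\end{proof}

\begin{cclaim}\label{smz}
$\ee(p^\infty)\leq\non(\mathcal{SN})$.
\end{cclaim}

\begin{proof}
Suppose that $X\subseteq\{0,1\}^\omega$ does not have strong measure zero. Then there are $d_n\geq1$ such that for every choice of $\sigma_n\in\{0,1\}^{d_n}$, some $x\in X$ extends no $\sigma_n$. Let $k_{-1}=1$ and $k_n=2^{d_n}k_{n-1}$, and fix bijections $c_n:\{0,1\}^{d_n}\to\{1,\dots,2^{d_n}\}$. For $x\in X$ choose $g_x\in\prod_n\Z(p^{k_n})$ such that $g_x(n)$ has order $p^{k_{n-1}c_n(x\restriction d_n)}$.

Assume that a $p$-test $(h_i:i<\omega)$ annihilates $\{g_x:x\in X\}$. For $n\in\supp(h_i)$ let $\nu_n$ be the $p$-adic valuation of $h_i(n)$. At most one $\sigma\in\{0,1\}^{d_n}$ satisfies
$$\nu_n<k_{n-1}c_n(\sigma)\leq\nu_n+k_{n-1}.$$
Let $\sigma_n$ be this $\sigma$ if it exists. In all other cases let $\sigma_n$ be arbitrary.

Given $x\in X$, choose $i$ with $h_i\cdot g_x=0$. As $h_i$ takes a value prime to $p$, there is a last $n$ with $h_i(n)g_x(n)\neq0$. This term is cancelled by the earlier ones, so it lies in $\Z(p^{k_{n-1}})$. Hence $x\restriction d_n=\sigma_n$. As $x$ was arbitrary, this contradicts the choice of the $d_n$.
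\end{proof}

\begin{proof}[Proof of Theorem~\ref{th4}]
By definition $\ee(p^\infty)\leq\ee(p)$. The rest of (1) is Fact~\ref{setfacts}(1) together with Claims~\ref{ubd} and~\ref{smz}.

Clause (2) follows from the usual arguments for evasion numbers (cf.\ \cite{brendle}). If $X\subseteq\Z(p)^\omega$ has size $<\mathfrak s$, then there are $n_0<n_1<\cdots$ along which every $x\in X$ is eventually constant. The differences $x(n_{2i+1})-x(n_{2i})$ then define a $p$-test annihilating $X$. Conversely, the elements of $\Z(p)^\omega$ annihilated by a given $p$-test form an $F_\sigma$ set of measure zero, which is also meager.

For (3), $\mathfrak p<\ee(p^\infty)$ holds whenever $\mathfrak p<\mathrm{add}(\mathcal N)$. In the Mathias model, (1), (2) and Fact~\ref{setfacts}(2) give $\ee(p^\infty)=\aleph_1<\aleph_2=\ee(p)$.
\end{proof}

\begin{remark}
We leave open two purely combinatorial questions: whether $\ee(p^\infty)=\ee_{\mathrm{ubd}}$ is provable in ZFC, and whether $\ee(p)$ can depend on $p$.
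\end{remark}

\end{document}
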